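# The Overlap of Pinned Vortex States at All Distances

Claude

*Autonomous unpublished manuscript*

We study the overlap between ground states of a vortex pinned at two points of a superfluid film, a distance $d$ apart. The vortex is treated as a point particle subject to the Magnus force and coupled to sound, with no variational, semiclassical or weak-coupling approximation. For every vortex mass and coupling strength, the overlap is the Berry phase factor times a positive mixture of Gaussians, and its modulus never exceeds $\exp(-\pi\rho_0d^2/2)$. We prove that this exponent is exact at large distance, and that sound adds a term linear in $d$, whose coefficient we find in closed form. We also show that a finite decay length of the overlap does not by itself bound the vortex mass.

&nbsp;

The overlap of two vortex states controls the tunneling of vortices between pinning centers. Niu, Ao and Thouless [1] calculated it for small separations in two ways: from Feynman's many-body wave function, and from a variational state of an effective Hamiltonian. The comparison fixed the coupling of the vortex to sound and led them to conclude that the vortex mass is finite. Other work finds a mass that diverges logarithmically at low frequency [2,3] and depends on the pinning [4]. For the overlap itself, Auerbach, Arovas and Ghosh [5] obtained $\exp(-C\pi\rho_0d^2/2)$, with $C=1\pm0.02$, from a numerical fit in Bogoliubov theory. Dissipation in vortex tunneling has been treated semiclassically [6,7], and the finite core has been considered in Ref. [8]. Gaussian bounds on magnetic tunneling have been proved for a particle without phonons [9]. These results leave open whether the Gaussian law survives at large distance and arbitrary coupling, and what sound adds to it.

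We answer both questions here for the effective Hamiltonian of Ref. [1] with a pinning well. After deriving bounds valid at every distance, we prove that the modulus $O(d)$ of the overlap obeys

$$
\ln O(d)=-\frac{\pi}{2}\rho_0d^2-\kappa d\,\sqrt{1-e^{-E_b/\hbar\kappa c}}+o(d),\qquad d\to\infty. \tag{1}
$$

Here $\rho_0$ is the number density, $c$ the sound velocity, $E_b$ the binding energy of the vortex to the well, and $\kappa$ the coupling to sound. We use the Gaussian mixture representation of the polaron due to Mukherjee and Varadhan [10], and the comparison with Poisson processes developed by Betz and Polzer [11]. Those works have no magnetic field, so our main task is to control the phase produced by the Magnus force.

We begin by specifying the model. A vortex of unit charge and mass $m$, with a well at ${\bf R}$, has the Hamiltonian

$$
H_{\bf R}=\frac{(-i\hbar\nabla-{\bf A})^2}{2m}+V({\bf r}-{\bf R})+\int d^2k\,\hbar\omega_ka^\dagger_{\bf k}a_{\bf k}+\varphi({\bf r}), \tag{2}
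$$

where ${\bf A}=(-y,x)h\rho_0/2$ and $\varphi({\bf r})=\int d^2k\,g_ke^{i{\bf k}\cdot{\bf r}}(a_{\bf k}+a^\dagger_{-{\bf k}})$. We write $b=\pi\rho_0$, $l_m=(2\pi\rho_0)^{-1/2}$ and $\omega_c=h\rho_0/m$. For the sound we take

$$
\omega_k=c\sqrt{k^2+L^{-2}},\qquad g_k^2=\frac{\hbar^2\kappa c^3}{2\pi\omega_k}\,e^{-a\omega_k/c}, \tag{3}
$$

with a core size $a$ and a long-distance cutoff $L$. As $L\to\infty$, the spectral function $J(\omega)=\hbar^{-2}\int d^2k\,g_k^2k^2\delta(\omega_k-\omega)$ becomes $(\kappa/c)\omega^2e^{-a\omega/c}$. At low frequency this is the form obtained in Ref. [1] if $\kappa=\pi\hbar\rho_0/Mc$, where $M$ is the atomic mass. Our proofs hold for every $\kappa>0$.

The well may be any positive superposition of Gaussians,

$$
V(r)=-\int_{u>0}\nu(du)\,e^{-ur^2}, \tag{4}
$$

with finite depth $V_0=\int\nu(du)$ and finite curvature $k_p=2\int u\,\nu(du)$. Gaussian and Lorentzian wells are examples. In the derivations we set $\hbar=c=1$ and write $H=H_{\bf 0}$.

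Let $\chi$ be the coherent state $e^{-br^2/2}$ times the phonon vacuum, and let $\Psi$ be $e^{-TH}\chi$, normalized. We show below that $\Psi$ reaches the bottom $E$ of the spectrum as $T\to\infty$. We take $T\to\infty$ first and then $L\to\infty$, along subsequences on which the quantities considered converge. The results hold for every such choice.

The state $\Psi_{\bf R}$ is obtained by shifting both vortex and phonons by ${\bf R}$ and multiplying by $e^{i{\bf A}({\bf R})\cdot{\bf r}}$. Composing two such translations and using rotational symmetry gives

$$
\langle\Psi_{{\bf r}_0-{\bf d}}|\Psi_{{\bf r}_0}\rangle=e^{i\pi\rho_0\hat z\cdot({\bf d}\times{\bf r}_0)}\,O(d),\qquad O(d)=\langle\Psi_{\bf d}|\Psi\rangle, \tag{5}
$$

with $O(d)$ real.

The total energy diverges with $L$, so we define the binding energy as the threshold of the energy distribution left when the well is switched off. If $H'$ is the Hamiltonian without the well, then

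$$
Z(\tau)=\lim\,\langle\Psi|e^{-\tau(H'-E)}|\Psi\rangle,\qquad E_b=-\lim_{\tau\to\infty}\frac{\ln Z(\tau)}{\tau}. \tag{6}
$$

The last limit exists because $\ln Z$ is convex.

We now write $O(d)$ as a path integral over $-T<t<T$, with the well at the origin for $t<0$ and at $(d,0)$ for $t>0$. Eliminating the phonons [12] gives the weight $\exp\iint_{s<t}W({\bf r}_t-{\bf r}_s,t-s)\,ds\,dt$. From eq. (3), $W(x,\lambda)=\kappa e^{-R/L}/R$ with $R^2=x^2+(\lambda+a)^2$. Equivalently,

$$
W(x,\lambda)=\int\mu_\lambda(du)\,e^{-ux^2},\qquad \mu_\lambda(du)=\frac{\kappa}{\sqrt{\pi u}}\,e^{-u(\lambda+a)^2-1/(4uL^2)}\,du. \tag{7}
$$

The measure $\mu_\lambda$ increases with $L$, so we may put $L=\infty$ whenever we need an upper bound on it.

Expanding the exponentials of $W$ and $-V$ produces a sum over configurations of two kinds of objects.

- A *spring* of stiffness $u$ joins two times $s<t$ and contributes $e^{-u|{\bf r}_t-{\bf r}_s|^2}$.
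- A *pin* of stiffness $u$ at time $t$ contributes $e^{-u|{\bf r}_t-\sigma(t){\bf d}|^2}$, where $\sigma$ is the unit step function.

The weights are those of a Poisson process $\Pi$ with intensities $ds\,dt\,\mu_{t-s}(du)$ and $dt\,\nu(du)$. The total intensity is finite at finite $T$, so the expansion converges absolutely.

For a given configuration, choose nodes $-T=t_0<\dots<t_K=T$ that include $0$ and every time at which something is attached. Further nodes may be added freely. With $z=x+iy$, the Landau propagator from $z_{j-1}$ to $z_j$ is a positive constant times

$$
\exp\Big[-w_j|z_j-z_{j-1}|^2-\tfrac b2\big(|z_j|^2+|z_{j-1}|^2\big)+bz_j\bar z_{j-1}\Big].
$$

Here $w_j=b/(e^{\omega_c\Delta t_j}-1)$ and $\Delta t_j=t_j-t_{j-1}$, so that

$$
w_j\le \frac{m}{2\Delta t_j}\le w_j+\frac b2 .
$$

The first term in the exponent acts as a spring between neighboring nodes. We call these and the true springs together *links*, with stiffness $w$, and use $\Delta$ for the later value minus the earlier value across a link.

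Include the initial and final coherent states, and put $z_j=dq_j$, $\bar z_j=dp_j$. The full exponent is then $-d^2[b/2+{\cal Y}(q,p)]$, where $p_{-1}=0$ and

$$
{\cal Y}(q,p)=b\sum_{j=0}^K(q_j-1)(p_j-p_{j-1})+\sum_{\rm links}w\,\Delta q\,\Delta p+\sum_{\rm pins}u\,(q-\sigma)(p-\sigma). \tag{8}
$$

The bilinear part is $q^{\sf T}Qp$. The matrix $Q$ is real with positive definite symmetric part, so $\det Q>0$. The Gaussian integral therefore equals $I\,e^{-d^2(b/2+Y)}$, where $I\propto1/\det Q$ is positive and $Y$ is the stationary value of ${\cal Y}$. Neither $I$ nor $Y$ depends on $d$. Hence

$$
O(d)=e^{-\pi\rho_0d^2/2}F(d),\qquad F(d)=\langle e^{-d^2Y}\rangle, \tag{9}
$$

where the average is over a true probability distribution, with density proportional to $I$ relative to $\Pi$.

From now on $p$ denotes the stationary vector. The equations $\partial{\cal Y}/\partial q_j=0$ make each $p_j$ a weighted average of other $p$'s and of the values $0$ and $1$. They describe a random walk on the nodes that jumps along links and is absorbed at pins or at $j=-1$. The Magnus force appears as a drift toward the past. Since $p_j$ is the probability of absorption at a pin with $t>0$, we have $0\le p_j\le1$.

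Because ${\cal Y}$ is affine in $q$, we have $Y={\cal Y}(q,p)$ for *every* vector $q$. The choice $q=1$ gives

$$
Y=\sum_{{\rm pins},\ t<0}u\,p(t)\ \ge0. \tag{10}
$$

The choice $q=p$ gives $D(p)=b/2+Y$, where $D$ is the convex function

$$
D(x)=\frac b2+{\cal Y}(x,x)=\frac b2\Big[x_0^2+(1-x_K)^2+\sum_{j\ge1}(\Delta x_j)^2\Big]+\sum_{\rm links}w(\Delta x)^2+\sum_{\rm pins}u(x-\sigma)^2. \tag{11}
$$

The terms between neighboring nodes alone are at least $\sum_j m(\Delta x_j)^2/2\Delta t_j$.

Finally choose $q=\eta(t)=\max(0,1-e^{-\omega_ct})$. The coefficient $b(\eta_j-1)+w_j\Delta\eta_j$ of $p_j-p_{j-1}$ vanishes for $t_j>0$ and equals $-b$ otherwise. Thus

$$
Y=-b\,p(0)+\sum_{\rm springs}u\,\Delta\eta\,\Delta p+\sum_{{\rm pins},\ t>0}u\,e^{-\omega_ct}(1-p), \tag{12}
$$

and so

$$
Y\le Y^+\equiv\sum_{\rm springs}u\,\Delta\eta+\sum_{{\rm pins},\ t>0}u\,e^{-\omega_ct}. \tag{13}
$$

To take averages we compare with Poisson processes. Adding a spring or a pin divides $I$ by $1+u\,e^{\sf T}Q^{-1}e$. Here $e$ is the difference of the unit vectors at the two ends of the spring, or the unit vector at the pin. With $v=Q^{-1}e$ we have $e^{\sf T}v=v^{\sf T}Qv\ge0$. For a spring of length $\lambda$ we also have $v^{\sf T}Qv\ge m(e^{\sf T}v)^2/2\lambda$, so that $e^{\sf T}v\le2\lambda/m$.

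Thus $I$ decreases when objects are added, while $I\prod_{\rm springs}(1+2u\lambda/m)$ increases when springs are added. The Harris–FKG inequality [13] states that two decreasing functions of a Poisson process are positively correlated. It gives the following two rules.

(A) The average of a decreasing function is at least its average under $\Pi$, and the reverse holds for an increasing function. This remains true conditionally on any prescribed class of pins or springs.

(B) Given the pins, the average of a decreasing function of the springs is at most its Poisson average with intensity $\mu_\lambda(du)/(1+2u\lambda/m)$.

These rules yield the overlap bounds at all distances. Since $\int[\eta(s+\lambda)-\eta(s)]\,ds=\lambda$, rule (A) gives

$$
\langle Y\rangle\le\langle Y^+\rangle_\Pi\le\int_0^\infty\lambda\,d\lambda\int u\,\mu_\lambda(du)+\frac{k_p}{2\omega_c}\le\frac{\kappa}{4a}+\frac{k_p}{2\omega_c}.
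$$

The distributions of $Y$ are therefore tight, and eq. (9) survives the limits in $T$ and $L$. Define the decay length by $\ln O=-d^2/4l_d^2+o(d^2)$ at small $d$, so that $l_d^{-2}=l_m^{-2}+4\langle Y\rangle$. Equation (10) and Jensen's inequality give, for every $d$,

$$
e^{-d^2/4l_d^2}\le O(d)\le e^{-d^2/4l_m^2}, \tag{14}
$$

and, with $\hbar$ restored,

$$
\frac1{l_m^2}\le\frac1{l_d^2}\le\frac1{l_m^2}+\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}+\frac{2k_pm\,l_m^2}{\hbar^2}. \tag{15}
$$

A lower bound that is better at large $d$ follows from $F\ge\langle e^{-d^2Y^+}\rangle_\Pi$. For a Poisson process, $-\ln\langle e^{-\sum\psi}\rangle$ is the integral of $1-e^{-\psi}$ against the intensity. We have $W(0,\lambda)-W(d,\lambda)\le f(\lambda/d)/d$, where

$$
f(y)=\kappa\Big[\frac1y-\frac1{\sqrt{1+y^2}}\Big].
$$

The springs with $s<0$ and $t>yd$ therefore contribute at most $\Gamma(y)d$ to the exponent, with

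$$
\Gamma(y)=\int_y^\infty(y'-y)f(y')\,dy'=\kappa\Big[\sqrt{1+y^2}-y-y\ln\frac{y+\sqrt{1+y^2}}{2y}\Big]. \tag{16}
$$

In particular $\Gamma(0)=\kappa$. Springs with $s>0$ have $\Delta\eta\le e^{-\omega_cs}$. Together with the pins they contribute at most

$$
R(d)=\int_0^\infty dt\Big[\kappa\ln\frac{1+\sqrt{1+d^2e^{-\omega_ct}/a^2}}{2}+V(de^{-\omega_ct/2})-V(0)\Big]=O(\ln^2d).
$$

Hence, for every $d$,

$$
O(d)\ge\exp\Big[-\frac\pi2\rho_0d^2-\kappa d-R(d)\Big]. \tag{17}
$$

Three consequences may be noted. First, $O(d)$ never vanishes or changes sign, so the phase of the overlap is exactly the Berry phase at all distances. Second, the overlap is not a single renormalized Gaussian. By Hölder's inequality and eq. (17), $-4\ln O/d^2$ decreases monotonically from $l_d^{-2}$ to $l_m^{-2}$. Third, the coefficient $C$ of Ref. [5] is exactly one at large distance in this theory, for any mass and coupling.

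Before turning to the linear term, we verify that $\Psi$ is a ground state and that $E_b>0$. Consider the vectors

$$
\Phi=\exp\Big[-u|{\bf r}-{\bf r}'|^2-\sum_ic_i\varphi({\bf r}_i)\Big]\chi,\qquad u,c_i\ge0,
$$

with fixed points ${\bf r}'$ and ${\bf r}_i$. They span a dense set, because $g_k$ never vanishes. Up to a factor bounded in $T$, the expansion of $\langle\Phi|e^{-2TH}|\Phi\rangle$ differs from that for $\chi$ only by extra pins with displaced centers. Two of these sit at $\pm T$. The others have total intensity at most $2\sum_ic_i\int_0^\infty W(0,t)\,dt$, which is finite for finite $L$.

Displacing the centers multiplies a Gaussian integral $\int e^{-S}$ by $e^{-S_*}$, where $S_*$ is the stationary value of $S$. On real paths ${\rm Re}\,S\ge0$. If the stationary point is $\alpha+i\beta$ and $S_2$ is the quadratic part of $S$, then ${\rm Re}\,S_*={\rm Re}\,S(\alpha)+{\rm Re}\,S_2(\beta)\ge0$. Centering the extra pins and then removing them can thus only increase the modulus. It follows that

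$$
\langle\Phi|e^{-2TH}|\Phi\rangle\le C_\Phi\langle\chi|e^{-2TH}|\chi\rangle\qquad\text{for all }T.
$$

The energy of $\Psi$ therefore tends to $E$. If $H$ has a ground state, $\Psi$ converges to one. The same argument applies to $H'$, whose lowest energy we call $E'$.

For the binding energy, consider $H'$, for which there are no pins. Let $v=Q^{-1}e$, with $e$ the unit vector at $t=0$, and put $G=v(0)=v^{\sf T}Qv$. Multiplying $Qv=e$ by $1-\eta$, as in eq. (12), gives

$$
bG=1+\sum_{\rm springs}u\,\Delta\eta\,\Delta v\le1+\sqrt{Y^+G}.
$$

Thus $G\le2/b+Y^+/b^2$, and rule (A) gives $\langle G\rangle\le r_*^2\equiv4l_m^2+\kappa l_m^4/a$.

In the projected state of $H'$, the expectation of $e^{-ur^2}$ is $\langle(1+uG)^{-1}\rangle\ge e^{-ur_*^2}$. Using this state as a trial state for $H$ gives $E'-E\ge|V(r_*)|$. On the other hand $e^{-V_0\tau}\le Z(\tau)\le\lim e^{-(E'-E)\tau}$, since $H'\le H+V_0$. Therefore

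$$
0<|V(r_*)|\le E_b\le V_0. \tag{18}
$$

We now prove eq. (1), by showing that

$$
\lim_{d\to\infty}\frac{\ln F(d)}d=-\gamma,\qquad\gamma=\min_{y\ge0}\,[E_by+\Gamma(y)]. \tag{19}
$$

The two terms represent a competition. A stretch of time $yd$ without pins costs binding energy, but it removes the cost of the springs that end within it.

The upper bound on $F$ needs a lower bound on $Y$. Let $q^*$ be the stationary value of $q$, and put $x=(q^*+p)/2$. Since $D(q^*)=D(p)=b/2+Y$, convexity gives $D(x)\le b/2+Y$.

The function ${\cal Y}(x+\xi,x-\xi)$ is concave in $\xi$, so its stationary value $Y$ is its maximum. We may therefore bound $Y$ below by ${\cal Y}(\tilde q,\tilde p)$, with $\tilde q=\min(2x,1)$ and $\tilde p=\max(2x-1,0)$. For this choice every term of eq. (8) is nonnegative. Indeed $(1-\tilde q)\tilde p=0$, and $\tilde q$ and $\tilde p$ are both nondecreasing functions of $x$. Keeping only some of the springs, we obtain for any $0<\delta<1/2$

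$$
Y\ge(1-2\delta)^2\sum_{{\rm springs}:\ x(s)\le\delta,\ x(t)\ge1-\delta}u. \tag{20}
$$

Fix $u_0>0$, $\Lambda>0$ and an integer $\ell$. Divide the window $|t|<\Lambda d$, rounded to whole blocks, into blocks of length $\ell$ with a boundary at $t=0$. Call a block *occupied* if it contains a pin with $u\ge u_0$.

Configurations with $Y>b/2$ contribute at most $e^{-bd^2/2}$ to $F$. In all others $D(x)\le b$. Suppose that $|x-\sigma|>\delta$ at some node of an occupied block. Then either $|x-\sigma|\ge\delta/2$ at its pin, or $x$ varies by $\delta/2$ within the block. The block thus contributes at least $\min(u_0\delta^2/4,\,m\delta^2/8\ell)$ to $D(x)$. The set $X$ of such exceptional blocks therefore has at most $N_0$ members, with $N_0$ independent of $d$. By eq. (20), every spring joining a past and a future occupied block, both outside $X$, counts toward $Y$.

We next bound the probability that a union $S$ of blocks contains no pins at all. As $T\to\infty$ the energy distribution of $\Psi$ concentrates at $E$. This probability then becomes the expectation in $\Psi$ of a product of the contractions $e^{-\ell(H-E)}$ and $B=e^{-\ell(H'-E)}$, with one factor $B$ for each block of $S$.

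We use a multiple reflection bound [14]. If $\Phi$ is any such product applied to $\Psi$, Hölder's inequality gives

$$
\|B\Phi\|^2\le\|\Phi\|^{2-2/n}\,\langle\Phi|B^{2n}|\Phi\rangle^{1/n}.
$$

In the limit, $\langle\Phi|B^{2n}|\Phi\rangle$ is the probability of no pins in a set containing an interval of length $2n\ell$. It is therefore at most $Z(2n\ell)$. Letting $n\to\infty$ after the limits in $T$ and $L$ shows that each factor $B$ reduces the norm by at least $e^{-\ell E_b}$. The probability of no pins in $S$ is thus at most $e^{-E_b|S|}$.

Let $\nu_0$ be the weight of $\nu$ below $u_0$. By rule (A), given the stiffer pins, the softer ones are absent from $S$ with probability at least $e^{-\nu_0|S|}$. Hence

$$
{\rm Prob}(\text{all blocks of }S\text{ are unoccupied})\le e^{-(E_b-\nu_0)|S|}. \tag{21}
$$

Now sum over the set $S$ of unoccupied blocks and over all possible sets $X$, and average over the springs by rule (B). The kernel that appears is

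$$
{\cal K}(\lambda)=\int\mu_\lambda(du)\,\frac{1-e^{-(1-2\delta)^2d^2u}}{1+2u\lambda/m}.
$$

It decreases with $\lambda$. Its integral over the allowed pairs of times is therefore smallest when the excluded blocks are adjacent to $t=0$. If $\alpha_\pm$ are the lengths of $S\cup X$ on the two sides, we find

$$
F(d)\le e^{-bd^2/2}+\sum_{S,X}\exp\Big[-(E_b-\nu_0)|S|-\int_{\alpha_-}^{\Lambda d}\!ds\int_{\alpha_+}^{\Lambda d}\!dt\,{\cal K}(s+t)\Big]. \tag{22}
$$

Here $|S|\ge\alpha_-+\alpha_+-N_0\ell$, and the number of terms is at most $2^{2\Lambda d/\ell}$ times a polynomial in $d$.

Rescaling $u$ by $d^{-2}$ in eq. (7) shows that, as $d\to\infty$,

$$
d\,{\cal K}(yd)\to f_\delta(y)=\kappa\Big[\frac1y-\frac1{\sqrt{(1-2\delta)^2+y^2}}\Big].
$$

The convergence is dominated by $f(y)$, and $f(s+t)$ is integrable over the quadrant $s,t>0$. Therefore

$$
\limsup_{d\to\infty}\frac{\ln F}d\le2\Lambda\Big(\nu_0+\frac{\ln2}\ell\Big)-\min_{0\le y_\pm\le\Lambda}\Big[E_b(y_-+y_+)+\int_{y_-}^\Lambda\! ds\int_{y_+}^\Lambda\! dt\,f_\delta(s+t)\Big].
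$$

Let $\ell\to\infty$, $u_0\to0$ and $\delta\to0$, and then $\Lambda\to\infty$. The double integral tends uniformly to $\Gamma(y_-+y_+)$, so the right side tends to $-\gamma$.

For the lower bound on $F$, fix $y>\epsilon>0$ and let $\tau$ be the integer part of $yd$. Keep only configurations with no pins in $(0,\tau)$, which have probability $Z(\tau)$ in the limit. Let ${\cal L}$ be the class of springs with $s<0$ and $\epsilon d<t<\tau$. By eq. (12),

$$
Y\le Y_1+Y_2,\qquad Y_2=\sum_{\cal L}u\,p(t),
$$

where $Y_1$ is the sum $Y^+$ with ${\cal L}$ left out. We shall show that $Y_2$ is negligible.

For each spring let $\zeta$ be the length of its intersection with $(0,\tau)$. Let $U_i$ be the total stiffness of the springs of ${\cal L}$ ending in the unit interval $(i-1,i]$. Equation (7) gives

$$
\int u\,\mu_\lambda(du)\le\frac{\kappa}{2(\lambda+a)^3},\qquad\int u^2\mu_\lambda(du)\le\frac{3\kappa}{4(\lambda+a)^5}.
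$$

For springs of length $\lambda$ we have $\zeta\le\min(\lambda,\tau)$ and $\int\zeta\,ds=\lambda\tau$. Hence $\sum u\zeta^2$ has Poisson mean $O(d\ln d)$. Each $U_i$ has mean $O(d^{-2})$ and variance $O(d^{-4})$. By Markov's inequality there is a constant $C$, independent of $d$, $T$ and $L$, such that the event

$$
{\cal G}=\Big\{Y^+\le C,\quad\sum u\zeta^2\le Cd\ln d,\quad\sum_iU_i^2\le Cd^{-3}\Big\}
$$

has Poisson probability at least $1/2$. Its indicator is a decreasing function, and on it $D(p)\le b/2+C$.

Include the integers among the nodes. In $Y={\cal Y}(q,p)$, choose $q$ to rise linearly from $0$ at $t=0$ to $1$ at $t=\tau$, and to be constant elsewhere. The pin terms vanish, since there are no pins in $(0,\tau)$. Summation by parts and the Schwarz inequality give, on ${\cal G}$,

$$
\frac b\tau\sum_{0<t_j\le\tau}p_{j-1}\Delta t_j=\sum_{\rm links}w\,\Delta q\,\Delta p-Y\le\Big[\frac m{2\tau}+\frac{\sum u\zeta^2}{\tau^2}\Big]^{1/2}D(p)^{1/2}=O\Big(\sqrt{\frac{\ln d}d}\Big). \tag{23}
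$$

Let $P_i$ be the largest value of $p$ in the $i$th unit interval of $(0,\tau)$. By eq. (11), the squared oscillations of $p$ over these intervals sum to at most $2D(p)/m$. Combining this with eq. (23) and $p^2\le p$ gives $\sum_iP_i^2=O(\sqrt{d\ln d})$. Hence

$$
Y_2\le\Big(\sum_iU_i^2\Big)^{1/2}\Big(\sum_iP_i^2\Big)^{1/2}=O\big(d^{-5/4}\ln^{1/4}d\big),
$$

so that $d^2Y_2=o(d)$ on ${\cal G}$.

Apply rule (A), conditionally on the absence of pins in $(0,\tau)$, to $e^{-d^2Y_1}$ times the indicator of ${\cal G}$. Then separate the two factors by the Harris–FKG inequality. The Poisson average of $e^{-d^2Y_1}$ is estimated as in eq. (17), and we obtain

$$
F(d)\ge\tfrac12Z(\tau)\exp\big\{-d\,[\Gamma(\tau/d)+\Gamma(0)-\Gamma(\epsilon)]-R(d)-o(d)\big\}. \tag{24}
$$

Use eq. (6), let $d\to\infty$ and then $\epsilon\to0$, and optimize over $y$. This gives $\liminf d^{-1}\ln F\ge-\gamma$ and completes the proof of eq. (19).

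It remains to find the minimum. Put $\varepsilon=E_b/\kappa$. Since

$$
\Gamma'(y)=-\kappa\ln\frac{1+\sqrt{1+y^{-2}}}{2},
$$

the minimum lies at $y^{-2}=4e^\varepsilon(e^\varepsilon-1)$. There the logarithmic term of eq. (16) cancels $E_by$, leaving

$$
\gamma=\kappa\big(\sqrt{1+y^2}-y\big)=\kappa\sqrt{1-e^{-\varepsilon}}. \tag{25}
$$

With units restored, this is eq. (1).

For the coupling found in Ref. [1], $\kappa=\pi\hbar\rho_0/Mc$. The scale $\hbar\kappa c=\pi\hbar^2\rho_0/M$ is then the coefficient of the logarithm in the energy of the vortex. For a well much deeper than this, with $E_b\gg\hbar\kappa c$, we have $\gamma\to\kappa$. This is the Franck–Condon exponent for displacing the phonon cloud suddenly. For a shallow well $\gamma\simeq(\kappa E_b/\hbar c)^{1/2}$, which vanishes with the pinning, in agreement with the pure Gaussian proposed for weak pins [5]. By eq. (18), $\gamma$ is positive for every well. Superohmic coupling thus changes the overlap by a factor exponential in the distance, and not merely by a constant.

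The results also bear on the vortex mass. The variational state of Ref. [1] has $l_d\to0$ as $m\to\infty$, and this was the basis for excluding an infinite mass. The exact states behave differently. Without a well there are no pins, so $Y=0$ and $l_d=l_m$ for every mass and coupling, as the conservation of pseudomomentum [15] also requires. With a well, eq. (15) keeps $l_d$ bounded away from zero as $m\to\infty$, provided $k_pm$ stays bounded. At large distance the mass enters eq. (1) only through $E_b$. A finite decay length alone therefore gives no bound on the mass, and does not conflict with Refs. [2–4].

We close with the scope of the argument. Equations (9), (14) and (15) rest on $W$ being a positive mixture of Gaussians. They extend to other baths with that property, including the gapped spectrum at finite $L$. In this class there is no orthogonality catastrophe whenever $\int J(\omega)\,d\omega/\omega^2$ converges, at any coupling strength. The closed form of $\gamma$ uses the acoustic spectrum and $J\propto\omega^2$. All the results concern the effective Hamiltonian (2). We have not proved eq. (1) for Feynman's many-body wave function itself, or for the transverse gauge coupling of Refs. [3,5], where no positive representation of this kind is known to us.

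&nbsp;
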